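\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title{Evolution PDEs and weak potentials. \\ Completeness for arbitrary two-point boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A differential operator with irregular two-point boundary conditions may have too few eigenfunctions, or none, and separation of variables then fails for the associated initial-boundary value problem (IBVP). We show that an arbitrarily weak potential reduces the question of when this happens to counting the conditions at each endpoint. Let $L$ have order $n\geq2$, summable coefficients and arbitrary two-point boundary conditions, and let $W$ be a bounded function with different limits at the two endpoints. Unless all $n$ conditions are imposed at one endpoint, the root functions of $L+\epsilon W$ are complete for every $\epsilon\in\C$ with at most $n^2/2$ exceptions. If neither endpoint carries more than $n/2$ conditions by itself then, with the same exceptions, the resolvent is polynomially bounded on a sequence of circles and every smooth solution of the IBVP is the sum of its grouped eigenfunction series. For the other boundary conditions, no choice of coefficients gives such a bound. When $L$ has constant coefficients and $W(x)=x$, the only possible exception is $\epsilon=0$.
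\end{abstract}

\subsubsection*{AMS MSC2020} 34L10 (primary), 34B09, 34M15, 35G16, 35P10 (secondary).

\section{Introduction}

Separation of variables requires that the eigenfunctions of the spatial operator be complete and that the expansions in them converge. Both properties can fail on a finite interval. Fokas and Smith~\cite{FS} call a well-posed IBVP \emph{type~I} if its solution has a series representation and \emph{type~II} otherwise, and they introduce augmented eigenfunctions to interpret the second kind. Our goal is to determine, for every order and every two-point boundary condition, whether such a failure is forced by the boundary conditions or depends on a coincidence in the coefficients.

Two examples show what is at stake. Both concern the linearized KdV equation with a linear potential,
\begin{equation}\label{eq:kdv}
q_t+q_{xxx}+\epsilon xq=0,\qquad q(x,0)=f(x),\qquad 0<x<1.
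\end{equation}
\noindent{\bf Problem 1}
\[
q(1,t)=q(0,t),\qquad q_x(1,t)=-\tfrac12q_x(0,t),\qquad q_{xx}(1,t)=q_{xx}(0,t).
\]
\noindent{\bf Problem 2}
\[
\partial_x^kq(1,t)=2\alpha^k\,\partial_x^kq(0,t),\qquad k=0,1,2,\qquad \alpha=e^{2\pi i/3}.
\]
For $\epsilon=0$, the eigenvalues $\lambda=\rho^3$ of the spatial operators are the zeros of
\[
\Delta=\tfrac32-\tfrac12\big(e^{-\rho}+e^{-\alpha\rho}+e^{-\alpha^2\rho}\big)\qquad\mbox{and}\qquad\Delta=-7,
\]
respectively. Problem~1 is dissipative, but the exponentials $e^{\alpha^j\rho}$ are missing from its determinant; this is the type~II situation of~\cite{FS,Smi}. Problem~2 has no eigenfunctions at all. We shall see that, for every $\epsilon\neq0$, both problems have complete systems of root functions, and every smooth solution of either is given by its eigenfunction series.

\subsubsection*{Spatial differential operator}

Fix $n\geq2$ and put $\alpha=e^{2\pi i/n}$. For a function $y$, write $Y=(y,y',\ldots,y^{(n-1)})^{\mathsf T}$. Let
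\begin{equation}\label{eq:L}
\ell y=y^{(n)}+\sum_{k=0}^{n-2}p_k(x)y^{(k)},\qquad Uy=AY(0)+BY(1),
\end{equation}
where the $p_k\in L^1(0,1)$ are complex-valued and $A,B$ are complex $n\times n$ matrices with $\rank(A\;B)=n$. The operator $L$ acts as $\ell$ on those $y\in W^{n,1}(0,1)$ for which $\ell y\in L^2(0,1)$ and $Uy=0$. It is closed and densely defined in $L^2(0,1)$. Its \emph{root functions} are its eigenfunctions and associated functions.

The number of independent boundary conditions that involve only $x=0$ is $n-\rank B$, and the number that involve only $x=1$ is $n-\rank A$.

\begin{defn}
The boundary conditions are
\begin{description}
\item[\textnormal{balanced}] if $\min(\rank A,\rank B)\geq n/2$;
\item[\textnormal{unbalanced}] if $0<\min(\rank A,\rank B)<n/2$;
\item[\textnormal{initial}] if $A=0$ or $B=0$.
\end{description}
\end{defn}

The conditions of problems~1 and~2 are balanced. The conditions $y(0)=y(1)=y'(1)=0$, which give the type~II example of~\cite{FS}, are unbalanced.

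\subsubsection*{The completeness problem}

The classical theory applies when the dominant exponentials of the characteristic determinant are present. This covers Birkhoff's regular conditions~\cite{Bir} and the milder irregularities studied by Stone~\cite{Sto} and Locker~\cite{Loc}. Locker calls the remaining problems \emph{degenerate irregular}.

Among these, the unbalanced problems are understood. Shkalikov~\cite{Shk} proved completeness for separated conditions and summable coefficients, a result announced by Keldysh. Khromov~\cite{Khr} and Buterin~\cite{But} extended it to partly coupled conditions. The expansions, however, may diverge for smooth data, as Jackson~\cite{Jac} discovered.

Balanced conditions are harder, because the exponentials disappear through cancellations that depend on the coefficients. For $n=2$, Malamud~\cite{Mal} proved that degenerate conditions, other than initial ones, give a complete system if $p_0\in C^k$ and $p_0^{(k)}(0)\neq(-1)^kp_0^{(k)}(1)$ for some $k$. This is the closest precedent for our results, and the idea that an asymmetric potential can restore completeness comes from it. It was developed by Makin, see~\cite{Mak}, and for first order systems by Malamud, Oridoroga and Lunyov, see~\cite{LM} and its references. These works compute terms in the asymptotic expansion of the determinant. For higher order, results concern particular families; for example, Rykhlov~\cite{Ryk} treats $y^{(5)}$ with two-term boundary conditions.

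\subsubsection*{Main results}

Write $\Res(\lambda)=(L-\lambda)^{-1}$.

\begin{defn}\label{def:tempered}
The operator $L$ is \emph{tempered} if there are an integer $N\geq0$ and circles $|\lambda|=R_k\to\infty$, free of eigenvalues, on which
\[
\|\Res(\lambda)f\|_\infty\leq|\lambda|^N\|f\|_2\qquad\mbox{for all } f\in L^2(0,1).
\]
It obeys \emph{Weyl's law} if the number of its eigenvalues in $|\lambda|\leq R$, counted with algebraic multiplicity, is asymptotic to $R^{1/n}/\pi$.
\end{defn}

\begin{thm}\label{thm:main}
Let the boundary conditions be balanced. Let $W$ be a bounded measurable function whose limits $w_0=W(0+)$ and $w_1=W(1-)$ exist and are different. Then $L+\epsilon W$ is tempered, with $N$ depending only on $n$, for all but at most $n^2/2$ values of $\epsilon\in\C$. It obeys Weyl's law for all $\epsilon$ outside a set of Hausdorff dimension zero.
\end{thm}

\begin{thm}\label{thm:linear}
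Let the boundary conditions be balanced and let the coefficients $p_k$ be constant. Then, for every $\epsilon\in\C\setminus\{0\}$, the operator $L+\epsilon x$ is tempered and obeys Weyl's law.
\end{thm}

These two theorems are the new results. The next proposition, whose ingredients are classical, gives their consequences and shows that the hypothesis on the boundary conditions is necessary.

\begin{prop}\label{prop:classical}
\begin{enumerate}
\item[(i)] Suppose $L$ is tempered, and let $P_k$ be its Riesz projection for the disc $|\lambda|<R_k$. Then the root functions of $L$ are complete, and $P_kf\to f$ uniformly for every $f\in\mathcal D(L^{N+2})$. If $a\in\C\setminus\{0\}$ and $q\in C^{N+2}([0,T];L^2)$ solves $q_t+aLq=0$ with $q(\cdot,0)=f$, then
\begin{equation}\label{eq:series}
q(x,t)=\lim_{k\to\infty}\big(e^{-atL}P_kf\big)(x)\qquad\mbox{uniformly on }[0,1]\times[0,T].
\end{equation}
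Here the exponential is taken on the finite-dimensional range of $P_k$.
\item[(ii)] If the boundary conditions are not balanced, then $L$ is not tempered. Its root functions are complete if the conditions are unbalanced, and it has none if they are initial.
\end{enumerate}
\end{prop}

Together these statements give the following answer to the completeness problem.
\begin{quote}
For all boundary conditions other than initial ones, the root functions of $L+\epsilon W$ are complete for all but at most $n^2/2$ values of $\epsilon$. For constant coefficients and $W(x)=x$, they are complete for every $\epsilon\neq0$.
\end{quote}

\begin{rmk}
Exceptional values occur in every order. Take $\ell y=y^{(n)}$ and $Y(1)=2\diag(\alpha^k)Y(0)$. In the basis of exponential solutions, the matrix $\diag(\alpha^k)$ is a cyclic permutation. Hence the characteristic determinant is a nonzero constant, and $\epsilon=0$ is exceptional.

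The hypothesis $w_0\neq w_1$ cannot be dropped. Take $n$ even, $\ell y=y^{(n)}$, $W(1-x)=W(x)$ and $y^{(k)}(1)=2(-1)^ky^{(k)}(0)$. By uniqueness for the Cauchy problem, an eigenfunction would satisfy $y(1-x)=2y(x)$ and so would vanish. The spectrum is therefore empty for every $\epsilon$.
\end{rmk}

\begin{rmk}
We do not decide completeness at an exceptional value of $\epsilon$; in particular, we give no criterion for unperturbed constant coefficient operators. We do not claim that the bound $n^2/2$ is optimal. The terms of the series~\eqref{eq:series} are grouped by the circles $|\lambda|=R_k$, and no basis property is asserted.
\end{rmk}

\section{From the determinant to the series}

In section~\ref{ssec:resolvent} we reduce temperedness to a lower bound for the characteristic determinant along a sequence of points. In section~\ref{ssec:series} we prove proposition~\ref{prop:classical}(i).

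\subsection{Resolvent estimates}\label{ssec:resolvent}

Let $\Phi(x,\lambda)$ be the fundamental matrix of $\ell y=\lambda y$ with $\Phi(0,\lambda)$ the identity. The function $\Delta(\lambda)=\det(A+B\Phi(1,\lambda))$ is entire of order at most $1/n$. Unless it vanishes identically, its zeros are the eigenvalues of $L$, with their algebraic multiplicities~\cite{Nai}. Write $\lambda=\rho^n$, $r=|\rho|$, $D_r=\diag(1,r,\ldots,r^{n-1})$, and
\[
H(\lambda)=\sum_{j=0}^{n-1}\max\{\Re(\alpha^j\rho),0\},\qquad \delta(\lambda)=|\Delta(\lambda)|e^{-H(\lambda)}.
\]

The function $H$ is harmonic away from the rays $(\pm i)^n[0,\infty)$. For even $n$ their complement is a slit plane, with \emph{central direction} $\kappa=-i^n$. For odd $n$ it consists of two half-planes, with central directions $\kappa=\pm1$. Given $\kappa$, let $m$ be the number of roots of $\omega^n=\kappa$ with $\Re\omega<0$. As $\kappa$ varies, $m$ takes the values $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. The other $n-m$ roots have $\Re\omega>0$.

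\begin{prop}\label{prop:criterion}
Suppose that $t_k\to\infty$ and that $\delta(\kappa t_k)\geq t_k^{-M}$ for each central direction $\kappa$, where $M\geq0$. Then $L$ is tempered, with $N$ depending only on $n$ and $M$. If also $t_{k+1}/t_k\to1$, then $L$ obeys Weyl's law.
\end{prop}

\begin{lem}\label{lem:birkhoff}
There is a constant $C$ such that the following hold for large $|\lambda|$.
\begin{enumerate}
\item[(i)] $\delta(\lambda)\leq C|\lambda|^n$.
\item[(ii)] If $\delta(\lambda)\neq0$, then $\|\Res(\lambda)f\|_\infty\leq C|\lambda|^n\delta(\lambda)^{-1}\|f\|_2$.
\item[(iii)] If $y_1,\ldots,y_n$ solve $\ell y=\lambda y$, and all the vectors $D_r^{-1}Y_j(0)$ and $D_r^{-1}Y_j(1)$ have norm at most $1$, then $|\det(Uy_1,\ldots,Uy_n)|\leq C|\lambda|^n\delta(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Birkhoff's asymptotic theorem, which holds for summable coefficients~\cite[\S4]{Nai}, provides for large $r$ a fundamental matrix
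\begin{equation}\label{eq:birkhoff}
D_r\big(V+O(1/r)\big)\diag\big(e^{\alpha^j\rho x}\big),\qquad V=\big((\alpha^j\rho/r)^k\big)_{k,j=0}^{n-1},
\end{equation}
uniformly in $x$ and $\arg\rho$. The matrix $n^{-1/2}V$ is unitary. Divide the $j$th solution by $\exp\max\{\Re(\alpha^j\rho),0\}$ and call the result $\chi_j$. These functions are uniformly bounded. The matrix $\mathbf M=(U\chi_0,\ldots,U\chi_{n-1})$ has entries $O(r^{n-1})$, and evaluating~\eqref{eq:birkhoff} at $x=0$ gives
\[
|\det\mathbf M|\asymp r^{n(n-1)/2}\delta(\lambda).
\]
This proves~(i).

For~(ii), solve $\ell y-\lambda y=f$ by variation of constants. Integrate the $j$th coefficient from $0$ if $\Re(\alpha^j\rho)\leq0$ and from $1$ otherwise. By~\eqref{eq:birkhoff}, the resulting solution $y_*$ has $\|Y_*\|_\infty\leq C\|f\|_2$. Then $\Res(\lambda)f=y_*-(\chi_0,\ldots,\chi_{n-1})\mathbf M^{-1}Uy_*$, and Cramer's rule gives the bound.

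For~(iii), expand each $y_i$ in the $\chi_j$. Reading off the coefficient of $\chi_j$ from~\eqref{eq:birkhoff}, at the endpoint where $|e^{\alpha^j\rho x}|$ is largest, shows that it is $O(1)$. So the determinant is $O(|\det\mathbf M|)$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:criterion}]
We use Hall's lemma~\cite[Chapter~12]{Dur}. It states that if $E$ is a finite union of closed arcs in the right half-plane and $E^*=\{|\zeta|:\zeta\in E\}$, then the harmonic measure of $E$ at a point $t>0$, relative to the half-plane with $E$ removed, is at least
\[
\frac{2}{3\pi}\int_{E^*}\frac{t\d s}{t^2+s^2}.
\]
Let $u\geq0$ be superharmonic in the half-plane. If $E\subset\{u>K\}$, then $u$ is at least $K$ times that harmonic measure. Taking for $E$ finite unions of radial segments in the open set $\{u>K\}$, we obtain
\begin{equation}\label{eq:hall}
\big|\{s\in[t,2t]:u(\zeta)>K\mbox{ for some }\zeta\mbox{ with }|\zeta|=s\}\big|\leq24\,t\,u(t)/K.
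\end{equation}

Let $\beta=1/2$ for even $n$ and $\beta=1$ for odd $n$. The map $\zeta=(\lambda/\kappa)^\beta$ takes the region with central direction $\kappa$ onto the right half-plane. There
\[
u(\zeta)=\log C+2n\log|1+\zeta|+H(\lambda)-\log|\Delta(\lambda)|
\]
is superharmonic. By lemma~\ref{lem:birkhoff}(i), it is nonnegative if $C$ is large. By hypothesis, $u(t_k^\beta)\leq(M+2n+1)\log t_k$ for large $k$.

Fix $0<\eta\leq1$. Apply~\eqref{eq:hall} in each of the one or two regions, with $K$ a sufficiently large multiple of $\log t_k$. We find a common radius $R_k\in[t_k,(1+\eta)t_k]$ such that
\begin{equation}\label{eq:circle}
\delta(\lambda)\geq R_k^{-M'}\qquad\mbox{for }|\lambda|=R_k,
\end{equation}
where $M'$ depends only on $n$, $M$ and $\eta$. The bound extends to the boundary rays by continuity. With $\eta=1$, lemma~\ref{lem:birkhoff}(ii) shows that $L$ is tempered.

Let $\mathsf n(R)$ count the zeros of $\Delta$ in $|\lambda|\leq R$. The mean of $H$ over $|\lambda|=R$ is $nR^{1/n}/\pi$. Jensen's formula,~\eqref{eq:circle} and lemma~\ref{lem:birkhoff}(i) therefore give
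\[
\int_1^{R_k}\frac{\mathsf n(s)}s\d s=\frac n\pi R_k^{1/n}+O(\log R_k).
\]
Suppose $t_{k+1}/t_k\to1$. Since $\eta$ is arbitrary and the integral increases with its upper limit, $\int_1^R\mathsf n(s)s^{-1}\d s\sim nR^{1/n}/\pi$. As $\mathsf n$ is nondecreasing, it follows that $\mathsf n(R)\sim R^{1/n}/\pi$.
\end{proof}

\subsection{Series solution of the IBVP}\label{ssec:series}

\begin{proof}[Proof of proposition~\ref{prop:classical}(i)]
Fix $\lambda_0$ in the resolvent set and let $f=\Res(\lambda_0)^{N+2}g$. The resolvent identity gives
\[
\Res(\lambda)f=\frac{\Res(\lambda)g}{(\lambda-\lambda_0)^{N+2}}-\sum_{j=1}^{N+2}\frac{\Res(\lambda_0)^{N+3-j}g}{(\lambda-\lambda_0)^j}.
\]
Since $P_k=-\frac1{2\pi i}\oint_{|\lambda|=R_k}\Res(\lambda)\d\lambda$, integration yields
\begin{equation}\label{eq:error}
\|P_kf-f\|_\infty\leq CR_k^{-1}\|g\|_2.
\end{equation}
The domain $\mathcal D(L^{N+2})$ is dense, so the root functions are complete.

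Now let $q$ be as in the statement. Because $L$ is closed, $L^jq=(-a)^{-j}\partial_t^jq$ for $j\leq N+2$. Hence~\eqref{eq:error} applies to $q(\cdot,t)$, uniformly in $t$. Finally, $P_kq$ solves the same evolution equation in the range of $P_k$, so $P_kq(\cdot,t)=e^{-atL}P_kf$.
\end{proof}

\section{Summable coefficients}

The proof of theorem~\ref{thm:main} computes no correction term of the determinant. Instead we let the coupling constant grow with the spectral parameter, $\epsilon=s\lambda$. The two endpoints then have different wavenumbers, and their ratio becomes a free variable in the leading term. Section~\ref{ssec:example} shows this for the examples, and section~\ref{ssec:general} gives the proof.

\subsection{Linearized KdV}\label{ssec:example}

Problems~1 and~2 have the form $Y(1)=\diag(c_0,c_1,c_2)Y(0)$. With $\epsilon=s\lambda$, the eigenvalue equation is $y'''=\lambda(1-sx)y$. The ratio of the wavenumbers at $0$ and $1$ is $z=(1-s)^{-1/3}$. Inserting the local exponential solutions into the boundary conditions gives, up to nonzero factors, the leading coefficients
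\[
c_0+c_1z+c_2z^2\quad(\lambda<0),\qquad\qquad z^2/c_0+z/c_1+1/c_2\quad(\lambda>0).
\]
At $z=1$ these are Birkhoff's regularity determinants. For problem~1 the second polynomial is $(z-1)^2$, and for problem~2 each has a simple zero at $z=1$. Thus the degeneracy is an isolated zero of a polynomial. We now show that this is always so for balanced conditions, and that the orders of these zeros bound the number of exceptional $\epsilon$.

\subsection{General}\label{ssec:general}

Assume the hypotheses of theorem~\ref{thm:main} and fix a central direction $\kappa$. Let $\delta_\epsilon$ denote the function $\delta$ for the operator $L+\epsilon W$.

\begin{prop}\label{prop:zeros}
There are an integer $0\leq d\leq m(n-m)$ and, for each large $r$, complex numbers $\epsilon_1(r),\ldots,\epsilon_d(r)$ with the following property. For every fixed $\epsilon\in\C$ there is $c>0$ such that, for all large $r$,
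\[
\delta_\epsilon(\kappa r^n)\geq c\,r^{-n(n+d)}\prod_{j=1}^d|\epsilon-\epsilon_j(r)|.
\]
\end{prop}

In what follows, $I$ and $J$ are subsets of $\{0,\ldots,n-1\}$ with $m$ and $n-m$ elements respectively, and $\Sigma I$ is the sum of the elements of $I$. Let $c_{IJ}$ be the determinant formed from the columns of $A$ indexed by $I$ and the columns of $B$ indexed by $J$. Put
\[
V_I^-=\det(\omega^i)_{i\in I,\ \Re\omega<0},\qquad V_J^+=\det(\omega^j)_{j\in J,\ \Re\omega>0},
\]
where $\omega^n=\kappa$. In each determinant the roots are consecutive, of the form $\omega_0,\omega_0\alpha,\omega_0\alpha^2,\ldots$. So each is a nonzero multiple of a Vandermonde determinant in distinct powers of $\alpha$, and
\begin{equation}\label{eq:vandermonde}
V_I^-\neq0,\qquad V_J^+\neq0.
\end{equation}

\begin{lem}\label{lem:greedy}
Some $c_{IJ}$ is nonzero. Let $\nu$ be the largest value of $\Sigma I+\Sigma J$ among the pairs with $c_{IJ}\neq0$. Among the pairs that attain $\nu$, exactly one pair $(I_*,J_*)$ has the largest value of $\Sigma I$.
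\end{lem}

\begin{proof}
Choose an irrational $\vartheta\in(1,1+n^{-2})$. For a real parameter $u$, give column $i$ of $A$ the weight $\vartheta i$ and column $j$ of $B$ the weight $j+u$. When the $2n$ weights are distinct, there is a unique basis of $\C^n$ of largest total weight among the columns. It is found by the greedy algorithm: a column is selected exactly when it is not in the span of the heavier columns.

For very negative $u$, this basis contains $\rank A$ columns of $A$. For very positive $u$, it contains $n-\rank B$ of them. Since $\vartheta$ is irrational, the ordering of the columns changes by one adjacent transposition at a time. Such a transposition does not affect the selection of any other column, so the number of selected columns of $A$ changes by at most one.

The conditions are balanced, so $n-\rank B\leq m\leq\rank A$. Hence, for some $u$ with distinct weights, exactly $m$ columns of $A$ are selected. The corresponding pair $(I_*,J_*)$ is the unique maximiser of
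\[
\Sigma I+\Sigma J+(\vartheta-1)\Sigma I
\]
subject to $c_{IJ}\neq0$. As $0\leq(\vartheta-1)\Sigma I<1$, the lemma follows.
\end{proof}

The next lemma uses the standard argument for the stability of an exponential dichotomy~\cite{Cop}. Put $z_0=(1-sw_0)^{1/n}$ and $z_1=(1-sw_1)^{1/n}$, and let $Z_I$ denote the rows of a matrix $Z$ indexed by $I$.

\begin{lem}\label{lem:dichotomy}
There are $s_0,\gamma,C>0$ such that, for $|s|<s_0$ and large $r$, the equation
\begin{equation}\label{eq:scaled}
\ell y=\kappa r^n(1-sW)y
\end{equation}
has solutions whose vectors $D_r^{-1}Y$ form an $n\times m$ matrix $Z^-(x)$ and an $n\times(n-m)$ matrix $Z^+(x)$ with the following properties. They are holomorphic in $s$ and satisfy
\begin{equation}\label{eq:decay}
|Z^-(x)|\leq Ce^{-\gamma rx},\qquad|Z^+(x)|\leq Ce^{-\gamma r(1-x)}.
\end{equation}
As $r\to\infty$, locally uniformly in $s$,
\begin{equation}\label{eq:minors}
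\det Z_I^-(0)\to h_0(s)V_I^-z_0^{\Sigma I},\qquad\det Z_J^+(1)\to h_1(s)V_J^+z_1^{\Sigma J},
\end{equation}
where $h_0$ and $h_1$ are holomorphic, have no zeros, and do not depend on $I$ or $J$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the companion matrix of $z^n-\kappa$, which is unitary. Let $\mathbf E$ be the matrix whose only nonzero entry is a $1$ in the lower left corner. In the variable $\tau=rx$, the vector $Z=D_r^{-1}Y$ satisfies
\[
Z_\tau=(\Lambda+K_r)Z,\qquad K_r(\tau)=-s\kappa W(\tau/r)\mathbf E+Q_r(\tau),\qquad\|Q_r\|_{L^1(0,r)}=O(1/r),
\]
where $Q_r$ contains the coefficients $p_k$. Extend $K_r$ by zero for $\tau>r$.

Let $\Pi_\mp$ be the spectral projections of $\Lambda$ for the left and right half-planes. Put $\Gamma(\tau)=e^{\tau\Lambda}\Pi_-$ for $\tau>0$ and $\Gamma(\tau)=-e^{\tau\Lambda}\Pi_+$ for $\tau<0$. Then $|\Gamma(\tau)|\leq e^{-2\gamma|\tau|}$, where $2\gamma=\min|\Re\omega|$. For $v$ in a fixed basis of the range of $\Pi_-$, consider
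\begin{equation}\label{eq:integral}
Z(\tau)=e^{\tau\Lambda}v+\int_0^\infty\Gamma(\tau-\sigma)K_r(\sigma)Z(\sigma)\d\sigma.
\end{equation}
In the norm $\sup_\tau e^{\gamma\tau}|Z(\tau)|$, the integral operator has norm at most $2|s|\|W\|_\infty/\gamma+O(1/r)$. This is at most $1/2$ when $s_0$ is small and $r$ is large. The Neumann series then gives the $m$ columns of $Z^-$, holomorphic in $s$ and satisfying~\eqref{eq:decay}.

As $r\to\infty$, the contribution of $Q_r$ tends to zero. By dominated convergence in each term of the series, $Z^-(0)$ tends to the value obtained from~\eqref{eq:integral} with $K_r$ replaced by the constant matrix $-s\kappa w_0\mathbf E$. The convergence is locally uniform in $s$, by Vitali's theorem.

The limiting columns are independent, since $\Pi_-Z(0)=v$. They are initial values of decaying solutions for the companion matrix of $z^n-\kappa(1-sw_0)$. For small $s_0$ they therefore form a basis of the span of the vectors $((\omega z_0)^k)_{k=0}^{n-1}$ with $\Re\omega<0$. Taking minors gives the first limit in~\eqref{eq:minors}. The construction of $Z^+$ is the same, with $\tau=r(1-x)$.
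\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:zeros}]
Apply $U$ to the $n$ solutions of lemma~\ref{lem:dichotomy}, and let $F_r(s)$ be the determinant of the resulting matrix. By~\eqref{eq:decay} and the Cauchy--Binet formula,
\begin{align*}
F_r(s)&=\det\big(AD_rZ^-(0),\,BD_rZ^+(1)\big)+O(r^{n^2}e^{-\gamma r})\\
&=\sum_{I,J}c_{IJ}\,r^{\Sigma I+\Sigma J}\det Z_I^-(0)\det Z_J^+(1)+O(r^{n^2}e^{-\gamma r}).
\end{align*}
Hence, locally uniformly in $|s|<s_0$,
\[
r^{-\nu}F_r(s)\to F(s):=h_0(s)h_1(s)z_1^\nu P(z_0/z_1),\qquad P(z)=\sum_{\Sigma I+\Sigma J=\nu}c_{IJ}V_I^-V_J^+z^{\Sigma I}.
\]
By lemma~\ref{lem:greedy} and~\eqref{eq:vandermonde}, the coefficient of $z^{\Sigma I_*}$ in $P$ is a single nonzero term, so $P\not\equiv0$. The possible values of $\Sigma I$ fill an interval of length $m(n-m)$. Thus $P$ vanishes at $z=1$ to some order $d\leq m(n-m)$. Since
\[
z_0/z_1=1+s(w_1-w_0)/n+O(s^2)\qquad\mbox{and}\qquad w_0\neq w_1,
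\]
the function $F$ vanishes at $s=0$ to the same order $d$.

Choose $s_1<s_0$ so that $F\neq0$ for $0<|s|\leq s_1$. By Hurwitz's theorem, for large $r$ the function $F_r$ has exactly $d$ zeros $\sigma_1(r),\ldots,\sigma_d(r)$ in $|s|\leq s_1$. The quotient $r^{-\nu}F_r(s)/\prod_j(s-\sigma_j(r))$ has no zeros in this disc, and on its boundary it is bounded below uniformly in $r$. As $\nu\geq0$, the minimum principle gives
\begin{equation}\label{eq:factor}
|F_r(s)|\geq c\prod_{j=1}^d|s-\sigma_j(r)|,\qquad|s|\leq s_1.
\end{equation}

Put $\epsilon_j(r)=\kappa r^n\sigma_j(r)$. For fixed $\epsilon$, take $\lambda=\kappa r^n$ and $s=\epsilon/\lambda$, which lies in the disc once $r$ is large. Equation~\eqref{eq:scaled} is then $(\ell+\epsilon W)y=\lambda y$. Lemma~\ref{lem:birkhoff}(iii), applied to the fixed operator $L+\epsilon W$, gives $|F_r(s)|\leq C|\lambda|^n\delta_\epsilon(\lambda)$. Combining this with~\eqref{eq:factor} proves the proposition.
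\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $\mathcal Z(r)$ be the set of all the numbers $\epsilon_j(r)$, for the one or two central directions. It has at most $n^2/2$ elements. Call $\epsilon$ exceptional if $\dist(\epsilon,\mathcal Z(r))\to0$ as $r\to\infty$. For large $r$, distinct exceptional values need distinct nearby points of $\mathcal Z(r)$. Hence there are at most $n^2/2$ exceptional values.

If $\epsilon$ is not exceptional, then $\dist(\epsilon,\mathcal Z(r_k))$ is bounded below along some sequence $r_k\to\infty$. By proposition~\ref{prop:zeros}, the hypothesis of proposition~\ref{prop:criterion} holds for large $k$, with $t_k=r_k^n$ and $M=n^2+n$. So $L+\epsilon W$ is tempered.

For Weyl's law, take $r_k=k$. The same argument applies provided that, for some integer $M_0$, we have $\dist(\epsilon,\mathcal Z(k))\geq k^{-M_0}$ for all large $k$. For a given $M_0$, the remaining $\epsilon$ lie in infinitely many discs from a family with at most $n^2/2$ discs of each radius $k^{-M_0}$. They form a set of Hausdorff dimension at most $1/M_0$. Intersecting over $M_0$ completes the proof.
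\end{proof}

\section{Constant coefficients and a linear potential}

In this section we prove theorem~\ref{thm:linear}. In section~\ref{ssec:formal} we express the dominant coefficient of the determinant through generalised Airy functions at the two points $\lambda$ and $\lambda-\epsilon$. In section~\ref{ssec:galois} we use differential Galois theory to show that this coefficient cannot vanish. The normal subgroup argument used there is of Goursat--Kolchin type. The algebraic independence of translates of the classical Airy functions is treated in~\cite[\S6.4]{DHW}.

\subsection{The formal determinant}\label{ssec:formal}

Write $\ell=p(\partial_x)$ and fix $\epsilon\neq0$. The solutions of $(\ell+\epsilon x)y=\lambda y$ are the functions $y(x)=v(\lambda-\epsilon x)$, where
\begin{equation}\label{eq:airy}
p(-\epsilon\,\partial_\lambda)v(\lambda)=\lambda v(\lambda).
\end{equation}
The characteristic roots of this equation have distinct leading terms at infinity. It therefore has a basis of formal solutions
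\[
\hat v_j^{\,0}=e^{S(\alpha^j\rho)}\lambda^b\,\hat a_0(\alpha^j\rho),\qquad j=0,\ldots,n-1.
\]
Here $b\in\C$, $\hat a_0(z)$ is a formal power series in $1/z$ with constant term $1$, and
\[
S(z)=\sum_{k=1}^{n+1}S_kz^k,\qquad S_{n+1}=-\frac n{(n+1)\epsilon}.
\]
Direct expansion gives $S\big(z(1-\epsilon z^{-n})^{1/n}\big)=S(z)+z+O(1)$. So replacing $\lambda$ by $\lambda-\epsilon$ and expanding again produces formal solutions
\[
\hat v_j^{\,1}=e^{S(\alpha^j\rho)+\alpha^j\rho}\lambda^b\,\hat a_1(\alpha^j\rho)
\]
of the translated equation, where $\hat a_1$ has nonzero constant term.

For $i=0,1$, let $\hat Y^i$ be the invertible matrix with entries $(-\epsilon\,\partial_\lambda)^k\hat v_j^{\,i}$. Fix a central direction and a choice of $\arg\rho$ on it. Let $\hat Y_-^0$ consist of the columns of $\hat Y^0$ with $\Re(\alpha^j\rho)<0$, and let $\hat Y_+^1$ consist of the columns of $\hat Y^1$ with $\Re(\alpha^j\rho)>0$.

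\begin{prop}\label{prop:formal}
If the boundary conditions are balanced, then $\hat\Theta:=\det(A\hat Y_-^0,\,B\hat Y_+^1)\neq0$.
\end{prop}

\begin{proof}[Proof of theorem~\ref{thm:linear}]
By the asymptotic existence theorem~\cite[Chapter~7]{vdPS}, equation~\eqref{eq:airy} has solutions $v_j$ which, together with their derivatives, are asymptotic to $\hat v_j^{\,0}$ in an open sector about the central ray. Put
\[
y_j(x)=v_j(\lambda-\epsilon x)\,\lambda^{-b}e^{-S(\alpha^j\rho)}\times\begin{cases}1&\mbox{if }\Re(\alpha^j\rho)<0,\\ e^{-\alpha^j\rho}&\mbox{if }\Re(\alpha^j\rho)>0.\end{cases}
\]
On the ray, the vectors $D_r^{-1}Y_j$ are bounded at both endpoints. They are exponentially small at $x=1$ in the first case and at $x=0$ in the second. Therefore $\det(Uy_0,\ldots,Uy_{n-1})$ has an asymptotic Laurent series in $1/\rho$. Up to sign, this series is $\hat\Theta$ with its exponential factor and the factor $\lambda^{nb}$ removed.

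The series is nonzero by proposition~\ref{prop:formal}. Lemma~\ref{lem:birkhoff}(iii) then gives $\delta_\epsilon(\kappa t)\geq t^{-M}$ for some $M$ and all large $t$. This holds for each central direction, so proposition~\ref{prop:criterion} applies with $t_k=k$.
\end{proof}

\subsection{Independence of the two endpoints}\label{ssec:galois}

We use two published results.
\begin{enumerate}
\item[(a)] (Katz~\cite[Theorem~4.2.7]{Kat}.) If $\mathsf P$ is a complex polynomial of degree $n\geq2$, then the differential Galois group of $\mathsf P(\partial_\lambda)v=\lambda v$ over $\C(\lambda)$ is one of $\mathrm{SL}_n$, $\mathrm{GL}_n$, $\mathrm{Sp}_n$ and $\mathrm{GSp}_n$, in its standard representation.
\item[(b)] (\cite[\S3.2]{vdPS}.) Formal Laurent series in $1/\rho$, the powers $\lambda^b$, and the symbols $e^Q$ for $Q\in\rho\,\C[\rho]$ lie in a differential field whose field of constants is $\C$. For each linear functional $\varphi$ on $\rho\,\C[\rho]$, this field has a differential automorphism which fixes the series and the powers and sends $e^Q$ to $e^{\varphi(Q)}e^Q$.
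\end{enumerate}

Let $\mathcal V_i$ be the complex span of the $\hat v_j^{\,i}$. Let $\K$ be the differential subfield of the field in~(b) generated over $\C(\lambda)$ by $\mathcal V_0$ and $\mathcal V_1$. It is a Picard--Vessiot field for the direct sum of~\eqref{eq:airy} and its translate. Let $G$ be its Galois group, and let $G'\subset G$ be the subgroup that acts trivially on $\mathcal V_0$.

\begin{lem}\label{lem:galois}
As a group of linear maps of $\mathcal V_1$, the group $G'$ contains $\mathrm{SL}_n$ or $\mathrm{Sp}_n$.
\end{lem}

\begin{proof}
The restriction of $G$ to $\mathcal V_1$ is the Galois group $G_1$ of the translated equation, so it is one of the four groups in~(a). Since $G'$ is normal in $G$, its restriction is normal in $G_1$. In each of these four groups, a normal subgroup with a nonscalar element contains the derived group, which is $\mathrm{SL}_n$ or $\mathrm{Sp}_n$. It remains to find one nonscalar element.

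For $Q=\sum_kQ_k\rho^k$, put $\varphi(Q)=Q_1-S_1Q_{n+1}/S_{n+1}$. Because $\alpha^{n+1}=\alpha$,
\[
\varphi\big(S(\alpha^j\rho)\big)=0,\qquad\varphi\big(S(\alpha^j\rho)+\alpha^j\rho\big)=\alpha^j.
\]
The automorphism given by~(b) thus fixes every $\hat v_j^{\,0}$ and multiplies $\hat v_j^{\,1}$ by $\exp(\alpha^j)$. It preserves $\K$ and defines a nonscalar element of $G'$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:formal}]
For an $n\times(n-m)$ matrix $X$ over $\K$,
\[
\det(A\hat Y_-^0,\,BX)=\sum_J\Big(\sum_Ic_{IJ}\det(\hat Y_-^0)_I\Big)\det X_J.
\]
Apart from a common factor, $\det(\hat Y_-^0)_I$ is a Laurent series whose leading power is exactly $\rho^{\Sigma I}$, by~\eqref{eq:vandermonde}. By lemma~\ref{lem:greedy}, $I_*$ is the only set of largest sum among those with $c_{IJ_*}\neq0$. So the coefficient of $\det X_{J_*}$ is nonzero, and the determinant is nonzero for some $X$.

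It follows that $A\hat Y_-^0$ has rank $m$, and that the map
\[
\pi:\K^n\to\K^n/\operatorname{ran}(A\hat Y_-^0),\qquad\pi(v)=B\hat Y^1v\ \ \mathrm{mod}\ \operatorname{ran}(A\hat Y_-^0),
\]
is onto a space of dimension $n-m$. Identify $\mathcal V_1$ with $\C^n\subset\K^n$ through the basis $\hat v_j^{\,1}$. Let $\mathcal Y\subset\K^n$ be the coordinate subspace corresponding to the columns of $\hat Y_+^1$.

Suppose that $\hat\Theta=0$. An element $g\in G'$ is a field automorphism which fixes $A$, $B$ and $\hat Y^0$ and sends $\hat Y^1$ to $\hat Y^1g$. Applying it to the equation $\hat\Theta=0$ shows that $\pi$ is singular on $g\mathcal Y$ for every $g\in G'$.

Choose $g$ so that the rank of $\pi$ on $g\mathcal Y$ is as large as possible. There is a nonzero $v\in g\mathcal Y$ with $\pi v=0$. Since $\pi$ is onto, there is also a nonzero linear form $w$ on $\K^n$ which factors through $\pi$ and vanishes on $g\mathcal Y$. We claim that $G'$ contains an element $1+T$ with $T$ of rank one and $w(Tv)\neq0$. There are two cases, by lemma~\ref{lem:galois}.
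\begin{itemize}
\item In the symplectic case, take $T=\langle\cdot,u\rangle u$ with $u\in\C^n$. Then $w(Tv)=\langle v,u\rangle w(u)$ is a nonzero polynomial in $u$, so it is nonzero for some $u$.
\item In the case of $\mathrm{SL}_n$, choose $u\in\C^n$ with $w(u)\neq0$ and $v\notin\K u$. Choose a linear form $u'$ with complex coefficients such that $u'(u)=0$ and $u'(v)\neq0$, and take $T=u'(\cdot)u$.
\end{itemize}
On $g\mathcal Y$, the rank one map $\pi T$ is nonzero on the kernel of $\pi$, and its range is not contained in $\pi(g\mathcal Y)$. Adding it to $\pi$ therefore raises the rank by one. So $\pi$ has greater rank on $(1+T)g\mathcal Y$ than on $g\mathcal Y$, contrary to the choice of $g$.
\end{proof}

\section{Boundary conditions that are not balanced}

It remains to prove proposition~\ref{prop:classical}(ii). The completeness assertion is known; see~\cite{Khr} and~\cite[Theorem~1]{But}. We include a short reduction to Shkalikov's theorem~\cite{Shk}, which states the following. For an expression~\eqref{eq:L} with summable coefficients and separated boundary conditions, $l$ of them at $0$ and $n-l$ at $1$, where $l>n-l>0$, the root functions are complete in $L^2(0,1)$.

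\begin{proof}[Proof of proposition~\ref{prop:classical}(ii)]
After the reflection $x\mapsto1-x$ if necessary, $\mu:=\rank B<n/2$. If $\mu=0$, there are no eigenvalues, by uniqueness for the Cauchy problem. Whenever $\Delta(\lambda)\neq0$, let $\psi_j(\lambda)$ be the solution of $\ell y=\lambda y$ with $U_i\psi_j$ equal to $1$ for $i=j$ and to $0$ otherwise. For a fixed $\lambda_0$ with $\Delta(\lambda_0)\neq0$,
\begin{equation}\label{eq:psi}
\psi_j(\lambda)=\psi_j(\lambda_0)+(\lambda-\lambda_0)\Res(\lambda)\psi_j(\lambda_0).
\end{equation}

Suppose that $L$ were tempered. By~\eqref{eq:psi}, every solution of $\ell y=\lambda y$ would satisfy $\|y\|_\infty\leq C|\lambda|^{N+1}|Uy|$ for $|\lambda|=R_k$. Take $\lambda$ on the central ray for which $\lceil n/2\rceil$ of the solutions $\chi_j$ in the proof of lemma~\ref{lem:birkhoff} grow with $x$. As $\mu<\lceil n/2\rceil$, some combination $y$ of these, with a unit vector of coefficients, satisfies $BY(1)=0$. Then $Uy=AY(0)$ is exponentially small. But~\eqref{eq:birkhoff}, on the interval $1-1/r\leq x\leq1$, shows that $\|y\|_\infty$ is bounded below. This is a contradiction.

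Now let $\mu>0$. By row operations, arrange that $U_{\mu+1},\ldots,U_n$ involve only $x=0$ and have distinct orders, and that the parts of $U_1,\ldots,U_\mu$ at $x=1$ have distinct orders $k_1,\ldots,k_\mu$. Take a ray on which the numbers $\Re(\alpha^j\rho)$ are distinct and nonzero. The $\mu$ largest are positive and belong to consecutive roots; the other roots are consecutive too.

By the Vandermonde property used in~\eqref{eq:vandermonde}, each of the $\mu$ fastest growing solutions in~\eqref{eq:birkhoff} can be made to satisfy the conditions $U_{\mu+1},\ldots,U_n$ by adding bounded multiples of the other $n-\mu$. Divide the corrected solution by $e^{\alpha^j\rho}$ and call it $\phi_j$. The added terms are then exponentially small on $[0,1]$, so
\[
\|\phi_j\|_2\to0,\qquad U_i\phi_j=\rho^{k_i}\big(\alpha^{jk_i}+O(1/r)\big)\quad\mbox{for }i\leq\mu.
\]
The Vandermonde property now shows that $\Delta(\lambda)\neq0$ far out on the ray, and that $\|\psi_i(\lambda)\|_2\to0$ there for $i\leq\mu$.

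Let $g$ be orthogonal to all root functions. By~\eqref{eq:psi}, the inner product $(\psi_i(\lambda),g)$ has no poles. It is a quotient of entire functions of order at most $1/n<1/2$, so it is entire of such order. For $i\leq\mu$ it tends to zero on a ray, and the Phragm\'en--Lindel\"of principle shows that it vanishes identically. Hence, for every $\lambda$, the function $g$ is orthogonal to all solutions that satisfy $U_{\mu+1},\ldots,U_n$.

Let $\phi(x,\lambda)$ be such a solution, with fixed nonzero Cauchy data at $0$. Consider the separated problem with $y(1)=0$ and with $n-1$ conditions at $0$ that determine these data up to a factor. Its root functions are spanned by $\phi$ and its $\lambda$-derivatives at the eigenvalues, so they are orthogonal to $g$. Shkalikov's theorem gives $g=0$.
\end{proof}

\section{Conclusion}

The classical division of two-point problems into regular, simply irregular and degenerate irregular rests on determinants that may vanish to any order. After adding $\epsilon W$, with at most $n^2/2$ values of $\epsilon$ excluded, completeness and polynomial resolvent bounds depend only on the ranks of $A$ and $B$:
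\begin{quote}
balanced: complete root functions, a tempered operator, and series solutions; \\
unbalanced: complete root functions, but an operator that is not tempered; \\
initial: no root functions.
\end{quote}
For constant coefficients and the potential $\epsilon x$, this classification holds for every $\epsilon\neq0$, simultaneously for all boundary conditions.

The type~II problems of~\cite{FS} are accordingly of two kinds. For unbalanced conditions, the rapid growth of the resolvent is forced by the boundary conditions and survives every change of the lower order coefficients. For balanced conditions, as in problem~1, an arbitrarily weak linear potential restores the eigenfunction series.

\begin{thebibliography}{99}
\bibitem{Bir} G. D. Birkhoff, \emph{Boundary value and expansion problems of ordinary linear differential equations}, Trans. Amer. Math. Soc. \textbf{9} (1908), 373--395.
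\bibitem{But} S. Buterin, \emph{Operator-differential expressions: regularization and completeness of the root functions}, arXiv:2507.14545.
\bibitem{Cop} W. A. Coppel, \emph{Dichotomies in stability theory}, Lecture Notes in Math. 629, Springer, 1978.
\bibitem{DHW} L. Di Vizio, C. Hardouin and M. Wibmer, \emph{Difference algebraic relations among solutions of linear differential equations}, arXiv:1310.1289.
\bibitem{Dur} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.
\bibitem{FS} A. S. Fokas and D. A. Smith, \emph{Evolution PDEs and augmented eigenfunctions. Finite interval}, Adv. Differential Equations \textbf{21} (2016), 735--766.
\bibitem{Jac} D. Jackson, \emph{Expansion problems with irregular boundary conditions}, Proc. Amer. Acad. Arts Sci. \textbf{51} (1915--16), 383--417.
\bibitem{Kat} N. M. Katz, \emph{On the calculation of some differential Galois groups}, Invent. Math. \textbf{87} (1987), 13--61.
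\bibitem{Khr} A. P. Khromov, \emph{Finite-dimensional perturbations of Volterra operators}, J. Math. Sci. \textbf{138} (2006), 5893--6066.
\bibitem{Loc} J. Locker, \emph{Eigenvalues and completeness for regular and simply irregular two-point differential operators}, Mem. Amer. Math. Soc. \textbf{195} (2008), no.~911.
\bibitem{LM} A. A. Lunyov and M. M. Malamud, \emph{On the trace formulas and completeness property of root vectors systems for $2\times2$ Dirac type operators}, arXiv:2312.15933.
\bibitem{Mak} A. S. Makin, \emph{On two-point boundary value problems for the Sturm--Liouville operator}, arXiv:1512.06584.
\bibitem{Mal} M. M. Malamud, \emph{On the completeness of the system of root vectors of the Sturm--Liouville operator with general boundary conditions}, Funct. Anal. Appl. \textbf{42} (2008), 198--204.
\bibitem{Nai} M. A. Naimark, \emph{Linear differential operators, Part I}, Ungar, 1967.
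\bibitem{vdPS} M. van der Put and M. F. Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.
\bibitem{Ryk} V. S. Rykhlov, \emph{On the completeness of eigenfunctions of one 5th-order differential operator}, Sovrem. Mat. Fundam. Napravl. \textbf{68} (2022).
\bibitem{Shk} A. A. Shkalikov, \emph{The completeness of eigenfunctions and associated functions of an ordinary differential operator with irregular-separated boundary conditions}, Funct. Anal. Appl. \textbf{10} (1976), 305--316.
\bibitem{Smi} D. A. Smith, \emph{Well-posed two-point initial-boundary value problems with arbitrary boundary conditions}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 473--496.
\bibitem{Sto} M. H. Stone, \emph{Irregular differential systems of order two and the related expansion problems}, Trans. Amer. Math. Soc. \textbf{29} (1927), 23--53.
\end{thebibliography}

\end{document}
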